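# A short proof of the attainment threshold for critical singular anisotropic Moser–Trudinger inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Liu determined when the critical singular anisotropic Moser–Trudinger supremum is attained under the constraint $\|F(\nabla u)\|_N^a+\|u\|_q^b\le1$. In the borderline case there is a finite threshold $a_c>N$, and a maximizer exists if and only if $a\le a_c$. We give a short proof of their theorems which, after symmetrization, uses only analysis in one variable. It also proves that the threshold is finite for the larger exponents $q$ that they did not treat.

## 1. Introduction

Let $N\ge2$, $0<\beta<N$ and $q>1$. Let $F$ be a norm on $\mathbb R^N$ that is $C^2$ away from the origin, with $\operatorname{Hess}(F^2)$ positive definite there. Let $F^o$ be its polar norm and $\kappa_N=|\{F^o<1\}|$. Put
$$p=\frac N{N-1},\qquad \delta=1-\frac\beta N,\qquad \sigma=\frac{q\delta}N,\qquad \lambda=\delta N^p\kappa_N^{p-1}.$$
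Let $m$ be the least integer with $mp>q\delta$, and let $\Phi(s)=\sum_{j\ge m}s^j/j!$. The space $D^{N,q}$ is the completion of $C_c^\infty(\mathbb R^N)$ under $\|\nabla u\|_N+\|u\|_q$. For $a>0$ and $0<b\le N$ define
$$\mathcal J(u)=\int_{\mathbb R^N}\frac{\Phi(\lambda|u|^p)}{F^o(z)^\beta}\,dz,\qquad 
\mathcal A_{a,b}=\sup\{\mathcal J(u):u\in D^{N,q},\ \|F(\nabla u)\|_N^a+\|u\|_q^b\le1\}.$$
The cases $m\le N-2$, $m=N-1$ and $m\ge N$ correspond to $q<q_-$, $q_-\le q<q_+$ and $q\ge q_+$, where
$$q_-=\frac{N^2(N-2)}{(N-1)(N-\beta)},\qquad q_+=\frac{N^2}{N-\beta}.$$

**Theorem.** *The supremum $\mathcal A_{a,b}$ is finite. Whenever it is attained, it is attained by a nonnegative nonincreasing function of $F^o(z)$.*

*(i) If $b<N$, or if $b=N$ and $m\le N-2$, it is attained for every $a>0$.*

*(ii) If $m\ge N-1$, there is $a_c=a_c(N,q,\beta)\in(N,\infty)$, independent of $F$, such that $\mathcal A_{a,N}$ is attained for $a<a_c$ and is not attained for $a>a_c$.*

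*(iii) If $N-1\le m\le 2N-3$, and in particular if $m=N-1$, then $\mathcal A_{a_c,N}$ is attained.*

### Previous results

Part (i), and the case $m=N-1$ of (ii) and (iii), are Theorems 1.1–1.3 of Guo and Liu [9]. Theirs is the only earlier proof I know. Thresholds for Euclidean problems with such constraints were studied by Ikoma, Ishiwata and Wadade [11] and by Nguyen [18]. For $m\ge N$, Liang and Xiong [15] obtained a threshold under an additional quantitative hypothesis. As recorded in the final remark of [9], their theorem decides neither its finiteness nor attainment there.

The proof in [9] starts from the critical–subcritical identity and exact-growth inequality of [7], the existence of subcritical maximizers [8], and a concentration estimate from [16]. It then performs a blow-up analysis of the Euler–Lagrange equation. It expands the source mass to second order over a core, a neck and an outer region, and integrates a differential identity for the subcritical supremum.

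### What is new

The main contribution is a simpler proof. It uses none of the ingredients just listed, and convex symmetrization is the only result it quotes. The statements for $m\ge N$ come at no extra cost and appear to be new.

The idea is to replace the convex exponent $|u|^p$ by its tangent line at a well-chosen height. The problem then splits into a strictly convex minimization (Lemma 2) and an Onofri-type inequality (Lemma 3). One pointwise bound, valid for all good competitors (Lemma 4), lets us compute the error of the tangent line by dominated convergence. This gives the sharp first correction to the concentration level directly (Proposition 5). In dimension two, a single ramp replaces the second-variation analysis of [9], and no optimization over dilations is needed.

### Borrowed ideas

The logarithmic variable is Moser's [17], and the use of scaling follows [1, 11, 12]. Lemma 3 without its remainder is due to Carleson and Chang [5]; see also [4]. Related transport and entropy arguments appear in [6, 13]. Lemma 4 is in the spirit of the one-dimensional lemmas of Moser and Adams [17, 2]. A splitting into inner and outer variational problems was used in the plane in [10]. The test functions are of the usual Green-function type [14, 9].

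The plan of Lemma 6 comes from [9]: use the next Taylor term when $N\ge3$, and use either an exponential barrier or a distant perturbation when $N=2$.

**Conventions.** Integrals without limits are over $\mathbb R$. The positive constants $c,C$ may change from line to line. We often use $1<p\le2$ and $p-1=1/(N-1)=p/N$.

## 2. Reduction to the line

A *profile* is a nonnegative, nondecreasing, locally absolutely continuous function on $\mathbb R$. Write
$$E(w)=\int|w'|^N dt,\qquad S(w)=\frac1\delta\int|w|^qe^{-t/\delta}dt,\qquad J(w)=\int\Phi(|w|^p)e^{-t}dt.$$
Let $X$ be the set of profiles $w\not\equiv0$ with $E(w)<1$ and $S(w)<\infty$.

The convex symmetrization $u^\star$ is the nonincreasing function of $F^o$ that is equimeasurable with $|u|$. It satisfies $\|F(\nabla u^\star)\|_N\le\|F(\nabla u)\|_N$ by [3] and density. It satisfies $\mathcal J(u^\star)\ge\mathcal J(u)$ by the Hardy–Littlewood inequality. So it suffices to consider
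$$u(z)=\lambda^{-1/p}w(t),\qquad F^o(z)=e^{-t/(N\delta)},$$
where $w$ is a profile. Since $F(\nabla F^o)=1$, polar integration gives
$$\|F(\nabla u)\|_N^N=E(w),\qquad \|u\|_q^q=\kappa_N\lambda^{-q/p}S(w),\qquad \mathcal J(u)=\frac{\kappa_N}\delta J(w).$$
Conversely, every $w\in X$ gives an element of $D^{N,q}$, by truncation and mollification.

Replacing $w$ by $w(\cdot+s)$ preserves $E$ and multiplies both $J$ and $S^\delta$ by $e^s$. The best admissible translate therefore saturates the constraint. Hence
$$\mathcal A_{a,b}=c_F\sup_XQ_{a,b},\qquad Q_{a,b}=(1-E^{a/N})^{N\sigma/b}\frac J{S^\delta},\qquad c_F=\frac{\kappa_N^{1-\delta}\lambda^{q\delta/p}}\delta, \tag{1}$$
and one supremum is attained exactly when the other is. The functional $Q_{a,b}$ is translation invariant and does not involve $F$.

For $w\in X$ and $k>0$ put
$$x=x(w)=1-E(w),\qquad V=x^\sigma\frac J{S^\delta},\qquad V_k=k^{-\sigma}Q_{Nk,N}=P_k(x)^\sigma V,$$
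where
$$P_k(x)=\frac{1-(1-x)^k}{kx}=\frac1x\int_0^x(1-s)^{k-1}ds.$$
Thus $P_k$ decreases in $k$. For fixed $k$ and $x\to0$,
$$\log P_k(x)=-\frac{k-1}2x+\Big(\frac{(k-1)^2}{24}-\frac{k-1}6\Big)x^2+O(x^3). \tag{2}$$

By monotonicity and Hölder's inequality, every profile satisfies
$$w(t)^q\le S(w)e^{t/\delta},\qquad w(t)-w(s)\le\Big(\int_s^tw'^N\Big)^{1/N}(t-s)^{1/p}\quad(s<t). \tag{3}$$
For $0<\theta<1$, let $W_\theta(t)=e^{t/(q\delta)}$ for $t\le0$ and $W_\theta(t)=1+\theta^{1/N}t^{1/p}$ for $t\ge0$. Then $J(W_\theta)<\infty$, because $mp>q\delta$ and $\theta<1$. If $S(w)=1$, then (3) gives $w(t)\le W_\theta(t)$ for all $t\le0$, and for all $t>0$ with $\int_0^tw'^N\le\theta$.

**Lemma 1.** *If $w_n\in X$ and $\inf_n x(w_n)>0$, then some $w\in X$ satisfies $Q_{a,b}(w)\ge\limsup Q_{a,b}(w_n)$.*

*Proof.* We may assume that the upper limit is a positive limit and that $S(w_n)=1$. Then $w_n\le W_\theta$ for a fixed $\theta<1$. By (3), a subsequence converges locally uniformly to a profile $w$, with $E(w)\le\liminf E(w_n)$ and $S(w)\le1$. Dominated convergence gives $J(w_n)\to J(w)$. So $w\not\equiv0$, and the claim follows. ∎

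It remains to understand $V$ as $x\to0$.

## 3. Two model problems

### The outer problem

For a locally absolutely continuous $g:\mathbb R\to\mathbb R$, define
$$\mathcal E_t(g)=(p-1)\int_{-\infty}^t|g'|^N-pg(t)+t.$$
Where this is finite, its $t$-derivative is $\psi(g')$, with $\psi(v)=(p-1)|v|^N-pv+1\ge0$. The weighted AM–GM inequality $(p-1)v^N+(2-p)v\ge v^2$ gives
$$\psi(v)\ge(v-1)^2\qquad(v\ge0). \tag{4}$$
Let $\mathcal E(g)=\sup_t\mathcal E_t(g)=\lim_{t\to\infty}\mathcal E_t(g)$, and put $y_0=(N-1)\sigma$.

**Lemma 2.** *The functional $\mathcal E+\delta S$ has a unique minimizer $G$, and every minimizing sequence converges to $G$ locally uniformly. The function $G$ is a convex $C^1$ profile with $G(-\infty)=G'(-\infty)=0$, and*
$$p\,(G'^{N-1})'=qG^{q-1}e^{-t/\delta}. \tag{5}$$
*There is $A\in\mathbb R$ such that $G'=1+O(e^{-t})$ and $G=t+A+O(e^{-t})$ as $t\to\infty$. Moreover,*
$$S(G)=1,\qquad \int(G'-G'^N)=y_0,\qquad \mathcal E(G)=-A-\sigma, \tag{6}$$
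*and every $g$ with $0<S(g)<\infty$ satisfies*
$$\mathcal E(g)+\delta\log S(g)\ge-A-\sigma. \tag{7}$$

*Proof.* The functional is finite at $g(t)=t_+$. We have $|g(t)|\le C_t\big(\|g'\|_{L^N(t-1,t)}+S(g)^{1/q}\big)$. Since $N,q>1$, it follows that for each $t$,
$$\mathcal E(g)+\delta S(g)\ge\frac{p-1}2\int_{-\infty}^t|g'|^N+\frac\delta2S(g)-C_t.$$
So the infimum is finite, and minimizing sequences are bounded in $W^{1,N}_{\rm loc}$. Each $\mathcal E_t$ is convex and $S$ is strictly convex. All are lower semicontinuous under weak convergence in $W^{1,N}_{\rm loc}$. This proves the first sentence.

Since $\mathcal E(|G|)\le\mathcal E(G)$, uniqueness gives $G\ge0$. Compactly supported variations give $p(|G'|^{N-2}G')'=qG^{q-1}e^{-t/\delta}$, so $G$ is convex and $C^1$. Now $S(G)<\infty$ forces $G(-\infty)=0$. Hence $G'\ge0$ and $G'(-\infty)=0$.

By (4), $\int_0^\infty(G'-1)^2<\infty$, so $G'(\infty)=1$. Integrating (5) over $(t,\infty)$ and using $\delta<1$ gives the asymptotics.

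At the translate $g(\cdot+s)$ the functional equals $\mathcal E(g)-s+\delta e^{s/\delta}S(g)$. This is least when $e^{s/\delta}S(g)=1$. Therefore $S(G)=1$ and $\mathcal E(g)+\delta\log S(g)\ge\mathcal E(G)$.

Finally, integration by parts and (5) give
$$\int G'(1-G'^{N-1})=\int G\,(G'^{N-1})'=\frac{q\delta}p=y_0.$$
Thus $\mathcal E_t(G)=(p-1)(G(t)-y_0)-pG(t)+t+o(1)\to-A-\sigma$. ∎

### The inner problem

Put
$$H=-\int_0^1\log(1-M^{p-1})\,dM=\int_0^1\frac{1-v^{N-1}}{1-v}\,dv=\sum_{j=1}^{N-1}\frac1j.$$
For a positive probability density $\rho$ on $[\tau,\infty)$, define
$$M(t)=\int_t^\infty\rho,\qquad \eta=M-M^p,\qquad \Delta(\rho)=\int_\tau^\infty\Big(\rho\log\frac\rho\eta-\rho+\eta\Big).$$
The last integrand is nonnegative and vanishes only where $\rho=\eta$.

**Lemma 3.** *Let $g$ be a profile with $E(g)<\infty$. Let $\rho$ be the probability density on $[\tau,\infty)$ proportional to $e^{pg-t}$. Then*
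$$\log\int_\tau^\infty e^{pg-t}dt\le H+(p-1)E(g)-\mathcal E_\tau(g)-\Delta(\rho).$$

*Proof.* Young's inequality gives $(p-1)g'^N\ge pg'M-M^p=M(\log\rho)'+\eta$. Integrate by parts over $(\tau,\infty)$. There is no boundary term at infinity, because $g(t)=o(t)$. We obtain
$$(p-1)\int_\tau^\infty g'^N+\log\rho(\tau)\ge\int_\tau^\infty(\rho\log\rho+\eta)=\Delta(\rho)+1+\int_0^1\log(M-M^p)\,dM=\Delta(\rho)-H.$$
Now substitute $\log\rho(\tau)=pg(\tau)-\tau-\log\int_\tau^\infty e^{pg-t}$. ∎

The equation $\rho=\eta$ has an explicit solution on the whole line. Set
$$v(s)=\frac1{1+e^{s/(N-1)}},\qquad B=(N-1)\big(H+\log(1-v)\big),\qquad \rho_*=v^{N-1}(1-v)=e^{pB-s-NH}.$$
Since $v'=-v(1-v)/(N-1)$, we have $B'=v$. Also $M_*=v^{N-1}$ satisfies $-M_*'=\rho_*=M_*-M_*^p$. Taking $M_*$ or $v$ as the variable of integration gives
$$\int\rho_*=1,\qquad \int B\rho_*=0,\qquad \int(B'-B'^N)=(N-1)H=B(\infty). \tag{8}$$

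The expansion of $V$ will involve the positive constants
$$D=y_0^\sigma e^{A+H},\qquad \gamma=\frac{p(p-1)}2\int B^2\rho_*,\qquad I_j=\frac{e^{-A-H}}{j!}\int G^{jp}e^{-t}dt\quad(j\ge m).$$
The $I_j$ are finite by (3) and the linear growth of $G$.

## 4. The upper bound

Given $w\in X$ and $L>0$, we write
$$g=L^{1/N}w,\qquad y=xL,\qquad\text{so that}\qquad E(g)=L-y,\quad V(w)=y^\sigma S(g)^{-\delta}J(w). \tag{9}$$
At a point where $g=L+h$, we have $w^p=L(1+h/L)^p$. Since $1<p\le2$, uniformly for $h\ge-L$,
$$w^p=L+ph+R,\qquad 0\le R\le\frac{Ch^2}L,\qquad R=\frac{p(p-1)}2\frac{h^2}L+O\Big(\frac{|h|^3}{L^2}\Big). \tag{10}$$

**Lemma 4.** *The functional $V$ is bounded on $X$. Suppose that $V(w)\ge D$ and that $x(w)$ is sufficiently small. Then, after translating $w$, there are $L\ge1$ and $T\ge0$ such that $S(g)=1$, $g(T)=L$, $c\le y\le C$, and*
$$|T-L|+\int_0^T(g'-1)^2+\int_T^\infty g'^N\le C, \tag{11}$$
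$$w(t)^p-t\le C-c\min(t,|t-T|)\qquad(t\ge0). \tag{12}$$
*The constants depend only on $N,q,\beta$.*

*Proof.* Let $w\in X$ be arbitrary, and let
$$\Omega=\Big\{t:\ w(t)\ge1,\ \int_t^\infty w'^N\le\tfrac14\Big\}.$$
When $S(w)=1$, we have $w\le W_{3/4}$ outside $\Omega$. By translation invariance, the complement of $\Omega$ therefore always contributes at most $Cx^\sigma$ to $V(w)$. So we may assume that $\Omega$ is nonempty.

The set $\Omega$ is then a closed half-line, and $w^p-t\to-\infty$ as $t\to\infty$ because $E(w)<1$. Let $T$ maximize $w^p-t$ on $\Omega$, and put $L=w(T)^p\ge1$. Then $g(T)=L$. Translate so that $S(g)=1$. By (3), $g(0)\le1$ and $\Omega\subset[0,\infty)$.

From (9), (4) and $\mathcal E_0(g)\ge-2$ we get
$$T-L-(p-1)\Big(y+\int_T^\infty g'^N\Big)=\mathcal E_T(g)\ge-2+\int_0^T(g'-1)^2.$$
With $K=T-L+3$, this reads
$$1+\int_0^T(g'-1)^2+(p-1)\Big(y+\int_T^\infty g'^N\Big)\le K. \tag{13}$$
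Put $d=d(t)=\min(t,|t-T|)$. We claim that
$$w^p-t\le CK-cd\qquad(t\ge0). \tag{14}$$

First let $0\le t\le T$. At both endpoints of $[0,T]$ we have $|g-t|\le2K$. Cauchy–Schwarz from the nearer endpoint gives $|g-t|\le2K+\sqrt{Kd}$. Hence $\min(g,L-g)\ge d-4K-\sqrt{Kd}$. By concavity of $s^{p-1}$,
$$w^p=g\,(g/L)^{p-1}\le g-(p-1)\frac{g(L-g)}L\le g-\frac{p-1}2\min(g,L-g).$$
Thus $w^p-t\le C(K+\sqrt{Kd})-\frac{p-1}2d$, which implies (14).

Next let $t\ge T$, and put $\epsilon=\int_T^\infty w'^N\le\frac14$. By (3), $w\le L^{1/p}+\epsilon^{1/N}d^{1/p}$. Convexity of $s^p$, with weights $1-2\epsilon$ and $2\epsilon$, gives
$$w^p\le(1-2\epsilon)^{1-p}L+2^{1-p}d\le L+4\epsilon L+2^{1-p}d.$$
(This is trivial if $\epsilon=0$.) Here $t=T+d$, and $\epsilon L\le(N-1)K$ by (13). So (14) holds again.

On $\Omega$ we also have $w^p-t\le L-T=3-K$. Average this bound with (14), giving (14) a small fixed weight. We obtain $w^p-t\le3-K/2-cd$ on $\Omega$. Integration yields
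$$V(w)\le Cx^\sigma+Cy^\sigma e^{-K/2},\qquad\text{where }y\le(N-1)K.$$
So $V$ is bounded. If $V(w)\ge D$ and $x$ is small, it follows that $K\le C$ and $c\le y\le C$. Then (13) and (14) give (11) and (12). ∎

**Proposition 5.** *Let $\mu=m/(N-1)$. Uniformly for $w\in X$, as $x=x(w)\to0$,*
$$\frac{V(w)}D\le1+(\gamma+o(1))\frac x{y_0}+(I_m+o(1))\Big(\frac x{y_0}\Big)^{\mu}.$$

*Proof.* It suffices to show that every sequence $w_n$ with $x(w_n)\to0$ and $V(w_n)\ge D$ has a subsequence satisfying the estimate. Apply Lemma 4, so that $L,T\to\infty$. Put $\tau=T/2$. We omit the index $n$ from $w,g,x,y,L,T,\tau$.

*Step 1: choice of the tangent line.* Let $h_n(s)=g(T+s)-L$ for $s\ge-\tau$, and let $R_n(s)$ be the corresponding remainder in (10). By (11) and (12),
$$|h_n(s)|\le C(1+|s|),\qquad ph_n(s)+R_n(s)-s\le C-c|s|. \tag{15}$$
Also $g(t)\le C(1+t)$ on $[0,\tau]$. The $h_n$ are equicontinuous by (11), so along a subsequence $h_n\to h$ locally uniformly on $\mathbb R$. By (15), $e^{ph-s}\le Ce^{-c|s|}$. Let $\rho$ be the probability density proportional to $e^{ph-s}$, and let $\bar h=\int h\rho$.

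Keep $w$ and $T$, but replace $L$ by $L+p\bar h$, and redefine $g,y,h_n,R_n$ accordingly. This multiplies $g$ by $1+(p-1)\bar h/L+O(L^{-2})$. Hence it replaces $h$ by $h-\bar h$ and leaves $\rho$ unchanged. We now have
$$\int h\rho=0,\qquad S(g)\to1.$$
The bounds (12), (15), $c\le y\le C$, $|T-L|\le C$, and $g\le C(1+t)$ on $[0,\tau]$ remain valid.

*Step 2: the error terms.* Let $\rho_n$ be the probability density on $[-\tau,\infty)$ proportional to $e^{ph_n-s}$, and put
$$Z=e^{-(p-1)L}\int_\tau^\infty e^{pg-t}dt=e^{L-T}\int_{-\tau}^\infty e^{ph_n-s}ds.$$
By (15) and dominated convergence, $c\le Z\le C$, and $\rho_n\to\rho$ pointwise and in $L^1$.

Use $\Phi(w^p)\le e^{w^p}$ for $t\ge\tau$, and $\Phi(w^p)\le w^{mp}e^{w^p}/m!$ for $t\le\tau$. With (9), this gives
$$V(w)\le y^\sigma S(g)^{-\delta}Z\Big(1+\frac{\gamma_n}L+\frac{i_n}{L^\mu}\Big), \tag{16}$$
where
$$\gamma_n=\int_{-\tau}^\infty L(e^{R_n}-1)\rho_n\,ds,\qquad i_n=\frac1{m!\,Z}\int_{-\infty}^\tau g^{mp}e^{w^p-t}dt.$$
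The first integrand is at most $LR_ne^{R_n}\rho_n\le C(1+s^2)e^{-c|s|}$. So by (10),
$$\gamma_n\to\frac{p(p-1)}2\int h^2\rho.$$
The second integrand is at most $Ce^{-c|t|}$. For $t\le0$ this follows from (3) and $mp>q\delta$. For $0\le t\le\tau$ it follows from (12) and $g\le C(1+t)$. In particular, $i_n$ is bounded.

*Step 3: the main term.* Define
$$\Delta_1=\mathcal E_\tau(g)+\delta\log S(g)+A+\sigma,\qquad \Delta_2=\sigma\Big(\frac y{y_0}-1-\log\frac y{y_0}\Big)\ge0.$$
Let $\tilde g$ equal $g$ up to $\tau$ and continue with slope $1$. Then $\mathcal E(\tilde g)=\mathcal E_\tau(g)$ and $S(\tilde g)\le S(g)+Ce^{-cL}$. So (7) gives $\Delta_1\ge-Ce^{-cL}$.

Lemma 3 says that $\log Z\le H-(p-1)y-\mathcal E_\tau(g)-\Delta(\rho_n)$. Since $p-1=\sigma/y_0$, this gives
$$y^\sigma S(g)^{-\delta}Z\le D\,e^{-\Delta_1-\Delta_2-\Delta(\rho_n)}\le D(1+Ce^{-cL}). \tag{17}$$

*Step 4: the limits.* Because $V(w)\ge D$, (16) and (17) force the left side of (17) to tend to $D$. They also force all three deficits to tend to $0$.

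- From $\Delta_2\to0$ we get $y\to y_0$, and hence $Z\to e^{A+H}$.
- From $\Delta_1\to0$ and $S(g)\to1$, the functions $\tilde g$ form a minimizing sequence in Lemma 2. So $g\to G$ and $w\to0$ locally uniformly. Dominated convergence gives $i_n\to I_m$.
- From $\Delta(\rho_n)\to0$ and Fatou's lemma, $M(s)=\int_s^\infty\rho$ solves $-M'=M-M^p$ with values in $(0,1)$. Hence $M=M_*(\cdot-s_0)$ for some $s_0$, and $h-B(\cdot-s_0)$ is constant. The constant is $0$, since $\int h\rho=\int B\rho_*=0$. Thus $\gamma_n\to\gamma$.

Insert these limits, (17) and $1/L=x/y$ into (16). ∎

## 5. Test functions

For large $L$ define
$$g_L(t)=\begin{cases}G(t),&t\le L/2,\\ L+B(t-T),&t\ge L/2,\end{cases}\qquad w_L=L^{-1/N}g_L,$$
with $T$ chosen to make $g_L$ continuous. We write $\approx$ for equality up to $O(e^{-cL})$.

As $s\to-\infty$, $B(s)=s+(N-1)H+O(e^{s/(N-1)})$. Hence $T\approx L+(N-1)H-A$. By (6) and (8),
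$$S(g_L)\approx1,\qquad E(g_L)=g_L(\infty)-\int(g_L'-g_L'^N)\approx L-y_0.$$
So $w_L\in X$ and $x(w_L)\approx y_0/L$.

For $t=T+s\ge L/2$ we have $w_L^p\ge cL$. Let $R$ be the remainder in (10) for $h=B(s)$. Then
$$\Phi(w_L^p)e^{-t}=(1+O(e^{-cL}))\,e^{A+H}\rho_*(s)\,e^{R}.$$
For $t\le L/2$, keep only the first two terms of $\Phi$. By (9),
$$\frac{V(w_L)}D\ge\int_{L/2-T}^\infty\Big(1+R+\frac{R^2}2\Big)\rho_*\,ds+\sum_{j=m}^{m+1}I_jL^{-j/(N-1)}-Ce^{-cL}. \tag{18}$$
In particular, by (10),
$$\frac{V(w_L)}D\ge1+\frac\gamma L+\sum_{j=m}^{m+1}I_jL^{-j/(N-1)}-\frac C{L^2}. \tag{19}$$

Suppose that $m\ge N-1$. Let $\Gamma$ be the total coefficient of $1/L$ in (19). Thus $\Gamma=\gamma+I_m$ if $m=N-1$, and $\Gamma=\gamma$ if $m\ge N$. Put
$$k_*=1+\frac{2\Gamma}{\sigma y_0}>1.$$
By (2), $P_{k_*}(x(w_L))^\sigma=1-\Gamma/L+O(L^{-2})$. The terms of order $1/L$ therefore cancel, and
$$V_{k_*}(w_L)\ge D(1-CL^{-2}). \tag{20}$$

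**Lemma 6.** *If $N-1\le m\le2N-3$, then $V_{k_*}(w)>D$ for some $w\in X$.*

*Proof.* Suppose first that $N\ge3$. The index $j=\max(m,N)$ occurs in (19) and satisfies $1<j/(N-1)<2$. So for large $L$,
$$V_{k_*}(w_L)/D\ge1+I_jL^{-j/(N-1)}-CL^{-2}>1.$$

Now let $N=2$. Then $m=1$, $H=1$, $y_0=\sigma=q\delta/2<1$, and $G''=\frac q2G^{q-1}e^{-t/\delta}$.

**Case 1: $\delta(q-2)\le1$.** Here $R=B^2/L$. Under $\rho_*$, the variable $1-B=-\log(1-M_*)$ has the standard exponential law. Therefore $\int B^2\rho_*=1$ and $\int B^4\rho_*=9$. So $\Gamma=1+I_1$, and (18) gives
$$V(w_L)/D\ge1+\Gamma L^{-1}+\big(\tfrac92+I_2\big)L^{-2}-Ce^{-cL}.$$
Apply (2) with $k_*-1=2\Gamma/\sigma^2$ and $x\approx\sigma/L$. Using $\sigma<1$, we find
$$\liminf_{L\to\infty}L^2\log\frac{V_{k_*}(w_L)}D\ge\frac92+I_2-\frac{\Gamma^2}2+\frac{\Gamma^2}{6\sigma}-\frac{\sigma\Gamma}3\ge\frac92+I_2-\frac{\Gamma^2+\Gamma}3. \tag{21}$$

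To bound $\Gamma$, put $r=1-e^{-2G/3}$. We claim that $G'\ge r$. The function $\phi=G'-r$ tends to $0$ at $\pm\infty$. If the claim fails, $\phi$ has a negative minimum. At that point $G>0$, $G'<r$ and $G''=\frac23(1-r)G'$. Moreover,
$$0\le\frac{\phi''}{G''}=(q-1)\frac{G'}G-\frac1\delta+\frac23(G'-1+r).$$
Since $\frac23G=-\log(1-r)\ge r/(1-r/2)$, it follows that
$$\frac32\le\delta\Big[(q-1)\Big(1-\frac r2\Big)+2r-1\Big]=(1-r)\,\delta(q-2)+r\,\frac{q\delta+\delta}2<\frac32.$$
This contradiction proves the claim.

Consequently $\log(e^{2G/3}-1)-\frac23(t+A)$ is nondecreasing on the half-line where $G>0$. Its limit at infinity is $0$. Together with $G'\le1$, this yields
$$t_+\le G(t-A)\le U(t):=\tfrac32\log(1+e^{2t/3}).$$
The lower bound gives $I_2\ge\frac1{2e}\int_0^\infty t^4e^{-t}dt=12/e>4$. For the upper bound, integrate by parts, substitute $\zeta=e^{t/3}$, and use $\log(1+s)\le s/\sqrt{1+s}$:
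$$eI_1\le\int U^2e^{-t}=2\int UU'e^{-t}=9\int_0^\infty\frac{\log(1+\zeta^2)}{\zeta^2(1+\zeta^2)}\,d\zeta\le9\int_0^\infty\frac{d\zeta}{(1+\zeta^2)^{3/2}}=9.$$
Thus $\Gamma\le1+9/e<13/3$. The right side of (21) exceeds $\frac{17}2-\frac{208}{27}>0$.

**Case 2: $\delta(q-2)>1$.** Put $\alpha=1/(\delta(q-2))\in(0,1)$, and define $C_0>0$ by $\frac q2C_0^{q-2}=\alpha^2$. Then $C_0e^{\alpha t}$ solves the same equation as $G$. The difference $G-C_0e^{\alpha t}$ tends to $0$ at $-\infty$ and to $-\infty$ at $+\infty$. It is strictly convex wherever it is positive, so it has no positive maximum. Hence $G\le C_0e^{\alpha t}$.

Fix $\theta\in(1,1/\alpha)$, and put $t_0=-\theta\log L$ and $\ell=2C_0e^{\alpha t_0}$. Then $\ell\to0$ and $L^{-2}=o(\ell^2)$. Raise $g_L$ by a ramp of height $\ell$:
$$f(t)=\ell\min\big(1,(t-t_0+2)_+\big),\qquad \hat w=L^{-1/2}\max(g_L,f).$$
We have $E(f)=\ell^2$ and $S(f)\le\ell^qe^{-(t_0-2)/\delta}=C\ell^2$. So $\hat w\in X$ for large $L$, and
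$$x(\hat w)\ge(1-C\ell^2)\,x(w_L),\qquad S(\hat w)\le(1+C\ell^2)\,S(w_L).$$
On $[t_0-1,t_0]$ we have $f=\ell\ge2g_L$ and $e^{-t}\ge L^\theta$. Since $\Phi'\ge1$,
$$J(\hat w)\ge J(w_L)+\tfrac34\ell^2L^{\theta-1}.$$
Now $J(w_L)$ is bounded, by Lemma 4 and (9). Also $1-(1-x)^{k_*}$ is increasing and concave in $x$, and vanishes at $0$. Therefore (20) gives
$$V_{k_*}(\hat w)\ge D(1-CL^{-2})(1-C\ell^2)(1+c\ell^2L^{\theta-1})>D$$
for large $L$. ∎

## 6. Proof of the Theorem

By (1), it suffices to study $Q_{a,b}$ on $X$. This also gives the symmetry of maximizers and the independence of $F$. We have $Q_{a,b}\le C_{a,b}\,x^{\sigma(N/b-1)}V$, which is bounded by Lemma 4. If $b<N$, this bound keeps $x$ away from $0$ along a maximizing sequence. Lemma 1 then gives a maximizer.

Now let $b=N$ and $k=a/N$, and define
$$\mathcal K=\{k>0:\ V_k(w)\ge D\text{ for some }w\in X\}.$$
We claim that $\sup V_k$ is attained if and only if $k\in\mathcal K$. By (19), $\sup V_k\ge D$. If equality holds, the claim is immediate. If $\sup V_k>D$, then $k\in\mathcal K$, and Proposition 5 keeps $x$ away from $0$ along a maximizing sequence. So Lemma 1 gives a maximizer.

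Since $V_k$ decreases in $k$, membership $k\in\mathcal K$ implies $(0,k]\subset\mathcal K$.

If $m\le N-2$, then $\mu<1$. For each fixed $k$, (2) and (19) give
$$V_k(w_L)/D\ge1+I_mL^{-\mu}-C_k/L>1$$
for large $L$. So $\mathcal K=(0,\infty)$, which completes (i).

Let $m\ge N-1$, and put $k_c=\sup\mathcal K$ and $a_c=Nk_c$. For each fixed $k$, (2), (19) and Proposition 5 give
$$\frac{V_k(w_L)}D\ge1+\frac\sigma2(k_*-k)\frac{y_0}L+o\Big(\frac1L\Big),\qquad \frac{V_k(w)}D\le1+\frac\sigma2(k_*-k)\,x+o(x). \tag{22}$$
The first estimate shows that $k_c\ge k_*>1$. If $k_c=k_*$, then (ii) is proved.

Suppose that $k_c>k_*$, and fix $k\in(k_*,k_c)$. Choose $k_n\in\mathcal K$ with $k\le k_n\to k_c$, and $w_n\in X$ with $V_{k_n}(w_n)\ge D$. Then $V_k(w_n)\ge D$, so the second estimate in (22) gives $x(w_n)\ge x_0>0$. Hence
$$D\le V_{k_n}(w_n)\le(k_nx_0)^{-\sigma}\sup_X V.$$
Therefore $k_c<\infty$, which proves (ii). Moreover $V_{k_c}(w_n)\ge(k_n/k_c)^\sigma D\to D$, so Lemma 1 gives $k_c\in\mathcal K$.

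Finally, if $N-1\le m\le2N-3$, then Lemma 6 and the continuity of $V_k(w)$ in $k$ show that $k_c>k_*$. Thus $k_c\in\mathcal K$, which is (iii). ∎

**Remark.** The corollary for $q=N$ in [9] also follows. In that case $c_F$ is proportional to $\kappa_N$. For $N=q=2$ we have $\sigma=\delta$ and $\Gamma>1$, so $a_c>2k_*>2+16/(2-\beta)^2$. Attainment at $a_c$ for $m\ge2N-2$, which lies outside the range treated in [9], is not decided here.
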